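\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\term}[1]{\textit{\textbf{#1}}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bbm}{\mathbf{m}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\begin{document}

\title[Compositions of Majority Functions]{Compositions of Majority Functions and Applications to Indirect Voting Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove inequalities between compositions of majority functions that hold on the whole interval $(1/2,1)$. They come from a monotone ratio property of the vector fields that describe how a majority function changes with the size of the jury. We use them to prove the 1989 conjecture of Boland, Proschan, and Tong that a majority of many small groups is more reliable than a majority of a few large groups. With any number of tiers, reliability is greatest when the group sizes increase from the bottom tier to the top, whatever the competence $p\in(1/2,1)$ of the voters. We also give majorization criteria for comparing hierarchies with different group sizes. These identify the best hierarchy with a given electorate and number of tiers, and they determine exactly which direct juries are uniformly better, and which are uniformly worse, than a given hierarchy.
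\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Fifteen jurors can be split into five groups of three or into three groups of five. In both cases each group decides by majority, and the verdict is the majority of the group decisions. A conjecture that goes back to Boland, Proschan, and Tong \cite{BPT89} says that the first arrangement is the more likely to be right, and that the same holds for any two odd sizes greater than one. Our first goal is to prove this conjecture. Our second is to compare hierarchies with more tiers, or with different group sizes. For both purposes we let the size of a jury vary continuously. A majority function then becomes the result of following a one-parameter family of vector fields, and the comparisons follow from the fact that the ratio of any two of these fields is monotone.

\subsection{Historical background}

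Condorcet \cite{Con} considered voters who are right independently, each with the same probability $p>1/2$, and showed that their majority becomes more reliable as their number grows. Under these assumptions a direct majority vote is the optimal way to decide between two equally likely alternatives; see Nitzan and Paroush \cite{NP82} and Shapley and Grofman \cite{SG84}. Large bodies often decide in stages, however, and so do redundant machines. Repeated composition of reliability functions is central to the work of von Neumann \cite{vN56} and of Moore and Shannon \cite{MS56} on unreliable components.

Boland, Proschan, and Tong \cite{BPT89} and Boland \cite{Bol89} studied majorities of majorities and showed that they are less reliable than a direct vote of the same electorate. The comparison of indirect systems with each other was pursued by Berg \cite{Berg97} and by Berg and Paroush \cite{BP98}. More recently, B\"ottcher and Kernell \cite{BK22} singled out tiers of equal size as the design that falls furthest behind the direct vote. We know of no earlier proof of the conjecture for all sizes and all values of $p$.

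\subsection{Indirect majority systems}

For an odd number $n=2k-1$, the \term{majority function} is
\[
h_n(p)=\sum_{i=k}^{n}\binom ni p^i(1-p)^{n-i},
\]
and $k$ is its \term{quota}. A \term{hierarchy} is a list $\bn=(n_1,\dots,n_r)$ of odd positive integers, written from the top tier down. It has $n_1n_2\cdots n_r$ voters, who meet in groups of size $n_r$. The decisions of these groups are combined in groups of size $n_{r-1}$, and so on. Its \term{reliability} at competence $p$ is
\[
H_{\bn}(p)=(h_{n_1}\circ h_{n_2}\circ\cdots\circ h_{n_r})(p).
\]
Since $h_1$ is the identity, tiers of size one may be inserted or deleted freely. We call $\bn$ \term{top-heavy} if $n_1\ge\cdots\ge n_r$, and \term{bottom-heavy} if $n_1\le\cdots\le n_r$. The conjecture asserts that
\begin{equation}\label{eq:BPT}
h_n(h_m(p))>h_m(h_n(p))\qquad\text{for odd $n>m\ge3$ and $\tfrac12<p<1$}.
\end{equation}

Two numbers govern a hierarchy at the ends of this interval. Put
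\[
\beta(n)=h_n'(\tfrac12)=\frac{n}{2^{n-1}}\binom{n-1}{(n-1)/2},
\]
and define the \term{slope} and the \term{exponent} of $\bn$ by
\[
B(\bn)=\prod_{i=1}^r\beta(n_i)\quad\text{and}\quad K(\bn)=\prod_{i=1}^r\frac{n_i+1}{2}.
\]
The exponent is the size of a smallest winning coalition. From $h_n(1-p)=1-h_n(p)$ we get
\begin{equation}\label{eq:ends}
H_{\bn}(\tfrac12)=\tfrac12,\qquad H_{\bn}'(\tfrac12)=B(\bn),\qquad
1-H_{\bn}(1-q)\sim C_{\bn}\,q^{K(\bn)}\quad(q\to0),
\end{equation}
with $C_{\bn}>0$. The two sides of \eqref{eq:BPT} have the same slope and the same exponent, so neither number separates them. Nor would information at the ends be enough. We shall exhibit hierarchies that beat a rival near both ends of the interval and lose to it in between.

\subsection{Convex transformations}

Our main analytic step compares two probability distributions in the convex transform order of van Zwet \cite{vZ64}. We verify this order by the classical method of counting crossings with straight lines \cite{vZ64,BP75}, which Arab, Oliveira, and Wiklund \cite{AOW21} applied to beta distributions. Here it is applied to logarithms of beta variables. The passage from that order to a monotone ratio is a total positivity argument in the sense of Karlin \cite{Kar68}. The passage from ordered partial derivatives to majorization is the usual Schur--Ostrowski argument \cite{MOA11}. We prove each of these steps in the form in which it is used.

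\subsection{Outline of this paper}

In \S\ref{sec:fields} we extend the majority functions to real quotas, introduce their growth fields, and prove the monotone ratio property. From it we derive two inequalities for compositions. In \S\ref{sec:reorder} we prove \eqref{eq:BPT} and its extension to any number of tiers. In \S\ref{sec:resize} we compare hierarchies with different group sizes, and in \S\ref{sec:equal} we examine tiers of equal size. An application to medians of medians is given in \S\ref{sec:medians}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Growth Fields of Majority Functions}\label{sec:fields}

For real $k\ge1$ and $0\le x\le1$, let
\[
f_k(x)=c_k\int_0^x(1-t^2)^{k-1}\,dt,\qquad
c_k=\frac{2\,\Gamma(k+\frac12)}{\sqrt\pi\,\Gamma(k)}.
\]
Each $f_k$ is an increasing bijection of $[0,1]$, and $f_1$ is the identity. For $0<x<1$, the value $f_k(x)$ is smooth in $(k,x)$ and $f_k'(x)>0$. If $n=2k-1$ is an odd integer, then $h_n'(p)$ is proportional to $p^{k-1}(1-p)^{k-1}$. Hence
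\begin{equation}\label{eq:conj}
2h_n(p)-1=f_k(2p-1)\quad\text{for $\tfrac12\le p\le1$},\qquad \beta(n)=c_k.
\end{equation}

The substitution $w=-\log(1-x^2)$ gives $f_k(x)=F_k(w)$, where $F_k$ is the distribution function of the probability density
\[
\varphi_k(w)=\tfrac12c_k\,e^{-kw}(1-e^{-w})^{-1/2},\qquad w>0.
\]

\noindent\textbf{Notation.} We write $Q_k=F_k^{-1}$ for the quantile function, with $Q_k(0)=0$, and $\mu_k=\int_0^1Q_k(u)\,du$ for the mean of this distribution. A prime always denotes differentiation in the argument of a function, never in $k$.

The \term{growth field} at quota $k$ is the function
\[
\xi_k(y)=\int_0^y\bigl(\mu_k-Q_k(u)\bigr)\,du,\qquad 0\le y\le1.
\]
It is strictly concave and vanishes at $0$ and at $1$, so it is positive on $(0,1)$. The next lemma explains its name.

\begin{lemma}\label{lem:flow}
For $k\ge1$ and $0<x<1$, we have
\begin{equation}\label{eq:flow}
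\frac{d}{dk}\log c_k=\mu_k\quad\text{and}\quad
\frac{\partial}{\partial k}f_k(x)=\xi_k(f_k(x)).
\end{equation}
Moreover, $(2k-1)\mu_k$ is strictly increasing in $k$.
\end{lemma}

\begin{proof}
We have $\partial_k\varphi_k(w)=(\frac{d}{dk}\log c_k-w)\varphi_k(w)$, and this has integral zero. That gives the first identity. It also gives
\[
\partial_kF_k(w)=\int_0^w(\mu_k-v)\varphi_k(v)\,dv=\xi_k(F_k(w)),
\]
which is the second. By the first identity and Gauss's integral for the digamma function $\psi$,
\[
\mu_k=\psi(k+\tfrac12)-\psi(k)=\int_0^\infty\frac{e^{-kt}}{1+e^{-t/2}}\,dt.
\]
Putting $n=2k-1$ and $t=2v/n$, we obtain
\[
n\mu_k=2\int_0^\infty\frac{e^{-v}}{1+e^{v/n}}\,dv,
\]
and the integrand is strictly increasing in $n$.
\end{proof}

\subsection{A convex transformation}

Throughout this subsection we fix $k>l\ge1$ and put $R=Q_k\circ F_l$. Thus
\begin{equation}\label{eq:R}
F_k(R(w))=F_l(w).
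\end{equation}
The function $R$ is continuous on $[0,\infty)$ and real analytic on $(0,\infty)$, and $R(0)=0$. Two lemmas prepare the proof that it is strictly convex.

\begin{lemma}\label{lem:slope}
For every $w>0$, we have $0<R(w)<w$ and $0<R'(w)<1$.
\end{lemma}

\begin{proof}
The hazard rate $\rho_k=\varphi_k/(1-F_k)$ satisfies
\[
\frac1{\rho_k(w)}=\int_0^\infty e^{-ks}\left(\frac{1-e^{-w}}{1-e^{-w-s}}\right)^{1/2}ds.
\]
The integrand increases with $w$ and strictly decreases with $k$. So $\rho_k$ is decreasing in $w$, and $\rho_k>\rho_l$. Since $1-F_k(w)=\exp(-\int_0^w\rho_k)$, we get $F_k(w)>F_l(w)$, that is, $R(w)<w$. Differentiating \eqref{eq:R} gives
\[
R'(w)=\frac{\varphi_l(w)}{\varphi_k(R(w))}=\frac{\rho_l(w)}{\rho_k(R(w))}
\le\frac{\rho_l(w)}{\rho_k(w)}<1.
\]
The lower bounds are clear.
\end{proof}

\begin{lemma}\label{lem:cross}
Let $\Lambda(w)=\lambda w+\nu$, where $0<\lambda<1$ and $\nu\le0$. Then $R$ does not coincide with $\Lambda$, and there are no points $0\le w_1<w_2<w_3$ such that
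\begin{equation}\label{eq:pattern}
R(w_1)\le\Lambda(w_1),\qquad R(w_2)>\Lambda(w_2),\qquad R(w_3)<\Lambda(w_3).
\end{equation}
\end{lemma}

\begin{proof}
On the half-line where $\Lambda\ge0$, put $J(w)=F_l(w)-F_k(\Lambda(w))$. By \eqref{eq:R}, $J$ has the sign of $R-\Lambda$. Also $J(w)\to0$ as $w\to\infty$. Where $\Lambda>0$, the derivative $J'$ has the sign of
\[
L(w)=\log\varphi_l(w)-\log\bigl(\lambda\,\varphi_k(\Lambda(w))\bigr).
\]
For every quota $j$ we have $(\log\varphi_j)''(w)=1/(8\sinh^2(w/2))$. Therefore
\[
8L''(w)=\frac1{\sinh^2(w/2)}-\frac{\lambda^2}{\sinh^2(\Lambda(w)/2)}.
\]
This is negative, because
\[
0<\sinh(\Lambda(w)/2)\le\sinh(\lambda w/2)<\lambda\sinh(w/2).
\]
So $L$ is strictly concave. In particular, $J$ is not identically zero, and $R\ne\Lambda$.

Suppose that \eqref{eq:pattern} holds. Then $\Lambda(w_1)\ge R(w_1)\ge0$, so $\Lambda>0$ on $(w_1,\infty)$. We have $J(w_1)\le0<J(w_2)$ and $J(w_3)<0=J(\infty)$. By the mean value theorem, $L$ is positive somewhere in $(w_1,w_2)$, negative somewhere in $(w_2,w_3)$, and positive somewhere in $(w_3,\infty)$. This is impossible for a concave function.
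\end{proof}

\begin{thm}\label{thm:convex}
The derivative $R'$ is strictly increasing on $(0,\infty)$.
\end{thm}

\begin{proof}
We first show that $R(w)/w$ is nondecreasing. Otherwise there are $0<w_2<w_3$ and a number $\lambda$ with
\[
R(w_2)/w_2>\lambda>R(w_3)/w_3.
\]
Lemma \ref{lem:slope} gives $0<\lambda<1$. Then \eqref{eq:pattern} holds with $\nu=0$ and $w_1=0$, contrary to Lemma \ref{lem:cross}.

Now suppose that $R$ is not convex. Then some point of its graph lies strictly above a chord that spans it. Raising the chord slightly, we obtain a line $\Lambda(w)=\lambda w+\nu$ and points $0<w_1<w_2<w_3$ that satisfy \eqref{eq:pattern}. Again $0<\lambda<1$, by Lemma \ref{lem:slope}. The previous paragraph gives
\[
\lambda+\frac{\nu}{w_2}<\frac{R(w_2)}{w_2}\le\frac{R(w_3)}{w_3}<\lambda+\frac{\nu}{w_3},
\]
so $\nu<0$. This contradicts Lemma \ref{lem:cross}, and hence $R$ is convex.

If $R'$ were constant on an interval, analyticity would give $R(w)=\lambda w$ for all $w$, with $0<\lambda<1$. Lemma \ref{lem:cross} excludes this as well.
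\end{proof}

\subsection{The monotone ratio property}

We can now compare any two growth fields.

\begin{thm}\label{thm:ratio}
Let $k>l\ge1$. On $(0,1)$ we have
\begin{equation}\label{eq:wronski}
\xi_k'\,\xi_l-\xi_k\,\xi_l'>0,
\end{equation}
so that $\xi_k/\xi_l$ is strictly increasing. Moreover,
\begin{equation}\label{eq:bounds}
\frac{\mu_k}{\mu_l}<\frac{\xi_k(y)}{\xi_l(y)}<\frac lk\qquad\text{for $0<y<1$}.
\end{equation}
\end{thm}

\begin{proof}
Fix $y\in(0,1)$. For $j\in\{k,l\}$, define the positive numbers
\[
U_j=\int_0^yu\,Q_j'(u)\,du\quad\text{and}\quad V_j=\int_y^1(1-u)\,Q_j'(u)\,du.
\]
Integration by parts gives
\[
U_j=yQ_j(y)-\int_0^yQ_j(u)\,du,\qquad V_j=\int_y^1Q_j(u)\,du-(1-y)Q_j(y).
\]
Hence $\xi_j'(y)=V_j-U_j$ and $\xi_j(y)=U_j+y(V_j-U_j)$. It follows that
\[
\xi_k'(y)\,\xi_l(y)-\xi_k(y)\,\xi_l'(y)=V_kU_l-U_kV_l.
\]
Since $Q_k=R\circ Q_l$, we have $Q_k'=\omega\,Q_l'$ with $\omega=R'\circ Q_l$. The function $\omega$ is strictly increasing, by Theorem \ref{thm:convex}. Therefore $V_k>\omega(y)V_l$ and $U_k<\omega(y)U_l$, which proves \eqref{eq:wronski}.

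For \eqref{eq:bounds}, it remains to find the limits of $\xi_k/\xi_l$ at $0$ and at $1$. By l'H\^opital's rule, they are the limits of
\[
\frac{\mu_k-Q_k(y)}{\mu_l-Q_l(y)}.
\]
At $0$ the limit is $\mu_k/\mu_l$. As $w\to\infty$ we have $-\log(1-F_j(w))\sim jw$. Thus $Q_j(y)\sim-\frac1j\log(1-y)$ as $y\to1$, and the limit at $1$ is $l/k$.
\end{proof}

\subsection{Compositions}

The following integrated form of \eqref{eq:wronski} is used in both theorems of this subsection.

\begin{lemma}\label{lem:push}
Let $k\ge l\ge1$ and $0<x<1$. Then
\[
\xi_k(f_l(x))\ge f_l'(x)\,\xi_k(x),
\]
and the inequality is strict if $l>1$.
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:flow} in $x$ gives $\partial_jf_j'(x)=\xi_j'(f_j(x))f_j'(x)$. With $y=f_j(x)$, we therefore have
\[
\frac{\partial}{\partial j}\log\frac{\xi_k(f_j(x))}{f_j'(x)}
=\frac{\xi_k'(y)\,\xi_j(y)-\xi_k(y)\,\xi_j'(y)}{\xi_k(y)}.
\]
By Theorem \ref{thm:ratio}, this is positive for $1\le j<k$. Integrate from $j=1$ to $j=l$, and recall that $f_1$ is the identity.
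\end{proof}

\begin{thm}\label{thm:commute}
If $k>l>1$, then $f_k(f_l(x))>f_l(f_k(x))$ for all $0<x<1$.
\end{thm}

\begin{proof}
For $j\ge l$, define $z_j\in(0,1)$ by
\[
f_j(z_j)=f_l(f_j(x)).
\]
Then $z_j$ is a smooth function of $j$, and $z_l=f_l(x)$. We differentiate in $j$, use \eqref{eq:flow} on both sides, and write $y=f_j(x)$. The result is
\[
f_j'(z_j)\,\frac{dz_j}{dj}=f_l'(y)\,\xi_j(y)-\xi_j(f_l(y)).
\]
The right side is negative, by Lemma \ref{lem:push}. Hence $z_k<f_l(x)$, and so
\[
f_l(f_k(x))=f_k(z_k)<f_k(f_l(x)).\qedhere
\]
\end{proof}

\noindent\textbf{Notation.} For $\bk=(k_1,\dots,k_r)\in[1,\infty)^r$, we write $f_{\bk}=f_{k_1}\circ\cdots\circ f_{k_r}$.

\begin{thm}\label{thm:major}
Let $\bk$ and $\bl$ be distinct points of $[1,\infty)^r$. Assume one of the following.
\begin{itemize}
\item[(i)] Both lists are nonincreasing, and $\gamma(k)=c_k$.
\item[(ii)] Both lists are nonincreasing, and $\gamma(k)=2k-1$.
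\item[(iii)] Both lists are nondecreasing, and $\gamma(k)=k$.
\end{itemize}
Suppose that
\[
\prod_{i=1}^j\gamma(k_i)\ge\prod_{i=1}^j\gamma(l_i)\qquad\text{for $1\le j\le r$}.
\]
Then $f_{\bk}(x)>f_{\bl}(x)$ for all $0<x<1$.
\end{thm}

\begin{proof}
Fix $x$, and regard $\Phi=f_{\mathbf a}(x)$ as a function of $\mathbf a\in[1,\infty)^r$. Its partial derivatives $A_i=\partial\Phi/\partial a_i$ are positive, by \eqref{eq:flow}. For $i<r$, put
\[
y=(f_{a_{i+1}}\circ\cdots\circ f_{a_r})(x).
\]
In $A_i$ and $A_{i+1}$, the chain rule produces the same factor from the first $i-1$ functions. Cancelling it and applying Lemma \ref{lem:push}, we get
\begin{equation}\label{eq:adjacent}
\frac{A_i}{A_{i+1}}
=\frac{\xi_{a_i}(f_{a_i}(y))}{f_{a_i}'(y)\,\xi_{a_{i+1}}(y)}
\ge\frac{\xi_{a_i}(y)}{\xi_{a_{i+1}}(y)},
\end{equation}
with strict inequality if $a_i>1$.

Pass to the coordinates $s_i=\log\gamma(a_i)$, and let $P_i=\partial\Phi/\partial s_i$. In the three cases, $P_i$ equals
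\[
A_i/\mu_{a_i},\qquad (a_i-\tfrac12)A_i,\qquad a_iA_i,
\]
respectively. If $a_i\ge a_{i+1}$, then \eqref{eq:bounds} and Lemma \ref{lem:flow} give
\[
\frac{\xi_{a_i}(y)}{\xi_{a_{i+1}}(y)}\ge\frac{\mu_{a_i}}{\mu_{a_{i+1}}}\ge\frac{2a_{i+1}-1}{2a_i-1}.
\]
If $a_i\le a_{i+1}$, then \eqref{eq:bounds} shows that the same ratio is at least $a_{i+1}/a_i$. Consequently, whenever $\mathbf a$ is ordered as the case prescribes, \eqref{eq:adjacent} yields
\begin{equation}\label{eq:ordered}
P_1\ge P_2\ge\cdots\ge P_r>0.
\end{equation}
Setting $P_{r+1}=0$, we also have $P_i>P_{i+1}$ whenever $a_i>1$.

Now move from $\bl$ to $\bk$ along a straight segment in the coordinates $s_i$. The prescribed order of the entries is preserved. Put
\[
d_i=\log\gamma(k_i)-\log\gamma(l_i)\quad\text{and}\quad D_j=d_1+\cdots+d_j.
\]
By hypothesis, every $D_j$ is nonnegative. The derivative of $\Phi$ along the segment is
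\[
\sum_{i=1}^rP_id_i=\sum_{j=1}^r(P_j-P_{j+1})D_j,
\]
and every term on the right is nonnegative, by \eqref{eq:ordered}. Let $j$ be the first index with $k_j\ne l_j$. Then $D_j=d_j>0$, and $a_j>1$ in the interior of the segment. So the $j$-th term is positive there, and $f_{\bk}(x)>f_{\bl}(x)$.
\end{proof}

We caution that case (ii) has no counterpart for nondecreasing lists, in either direction; see Proposition \ref{prop:equal} and the remark that follows it.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reliability of Hierarchies}

We return to odd group sizes. If the hierarchy $\bn$ has quotas $k_i=(n_i+1)/2$, then \eqref{eq:conj} gives
\begin{equation}\label{eq:Hf}
2H_{\bn}(p)-1=f_{\bk}(2p-1)\qquad\text{for $\tfrac12\le p\le1$}.
\end{equation}

\noindent\textbf{Notation.} We write $\bn\succeq\bbm$ if $H_{\bn}(p)\ge H_{\bbm}(p)$ for every $p\in(\frac12,1)$, and $\bn\succ\bbm$ if this inequality is strict for every such $p$. The top-heavy and bottom-heavy rearrangements of $\bbm$ are denoted by $\bbm^\downarrow$ and $\bbm^\uparrow$. The hierarchy $(n)$ is the direct jury of size $n$.

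\subsection{Reordering the tiers}\label{sec:reorder}

The first assertion below is the conjecture \eqref{eq:BPT}.

\begin{thm}\label{thm:BPT}
If $n>m\ge3$ are odd, then $(n,m)\succ(m,n)$. More generally, suppose that $3\le m_i<m_{i+1}$ in a hierarchy $\bbm$, and let $\bn$ be obtained by exchanging these two entries. Then $\bn\succ\bbm$.
\end{thm}

\begin{proof}
The first assertion is Theorem \ref{thm:commute}, rewritten by means of \eqref{eq:Hf}. The second follows from it, because the tiers below the exchanged pair map $(\frac12,1)$ into itself, and the tiers above it are strictly increasing.
\end{proof}

\begin{cor}\label{cor:sort}
Every hierarchy satisfies $\bbm^\downarrow\succeq\bbm\succeq\bbm^\uparrow$. If all its sizes exceed one, then $\bbm^\downarrow\succ\bbm$ unless $\bbm=\bbm^\downarrow$, and $\bbm\succ\bbm^\uparrow$ unless $\bbm=\bbm^\uparrow$.
\end{cor}

\begin{proof}
Delete the tiers of size one. Sort the remaining list by exchanging adjacent entries that are out of order, and apply Theorem \ref{thm:BPT} at each exchange.
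\end{proof}

\begin{example}\label{eg:105}
For $105$ voters arranged in tiers of sizes $3$, $5$, and $7$, we obtain
\begin{gather*}
(7,5,3)\succ(5,7,3)\succ(5,3,7)\succ(3,5,7),\\
(7,5,3)\succ(7,3,5)\succ(3,7,5)\succ(3,5,7).
\end{gather*}
\end{example}

\subsection{Resizing the tiers}\label{sec:resize}

By inserting tiers of size one, we may assume that two hierarchies under comparison have the same length.

\begin{thm}\label{thm:compare}
Let $\bn$ and $\bbm$ be hierarchies of length $r$ that are not rearrangements of each other.
\begin{itemize}
\item[(i)] If $\bn$ is top-heavy and $\prod_{i\le j}\beta(n_i)\ge\prod_{i\le j}\beta(m_i^\downarrow)$ for $1\le j\le r$, then $\bn\succ\bbm$.
\item[(ii)] If $\bn$ is top-heavy and $\prod_{i\le j}n_i\ge\prod_{i\le j}m_i^\downarrow$ for $1\le j\le r$, then $\bn\succ\bbm$.
\item[(iii)] If $\bn$ is bottom-heavy and $\prod_{i\le j}(n_i+1)\le\prod_{i\le j}(m_i^\uparrow+1)$ for $1\le j\le r$, then $\bbm\succ\bn$.
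\end{itemize}
\end{thm}

\begin{proof}
By \eqref{eq:conj}, \eqref{eq:Hf}, and Theorem \ref{thm:major}, we have $\bn\succ\bbm^\downarrow$ in cases (i) and (ii), and $\bbm^\uparrow\succ\bn$ in case (iii). Corollary \ref{cor:sort} completes the proof.
\end{proof}

By \eqref{eq:ends}, the relation $\bn\succeq\bbm$ forces
\begin{equation}\label{eq:necessary}
B(\bn)\ge B(\bbm)\quad\text{and}\quad K(\bn)\ge K(\bbm).
\end{equation}
In the next two corollaries, one of these necessary conditions is already sufficient.

\begin{cor}\label{cor:direct}
Let $\bbm$ be any hierarchy, and let $n$ be odd. Then
\begin{align*}
(n)\succeq\bbm&\quad\Longleftrightarrow\quad\beta(n)\ge B(\bbm),\\
\bbm\succeq(n)&\quad\Longleftrightarrow\quad n\le2K(\bbm)-1.
\end{align*}
If $\bbm$ has at least two tiers of size greater than one, then $\succeq$ may be replaced by $\succ$.
\end{cor}

\begin{proof}
Necessity is \eqref{eq:necessary}. For sufficiency, apply Theorem \ref{thm:compare}(i) to $(n,1,\dots,1)$, noting that $\beta\ge1$, and apply Theorem \ref{thm:compare}(iii) to $(1,\dots,1,n)$. If $\bbm$ is a rearrangement of these lists, then $H_{\bbm}=h_n$ and there is nothing to prove.
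\end{proof}

This sharpens the comparison with a direct vote of the whole electorate in \cite{BPT89,Bol89}. Since $\beta(n)\sim\sqrt{2n/\pi}$, a hierarchy of $N$ voters with a fixed number $r$ of tiers is beaten at every competence by a direct jury of $((2/\pi)^{r-1}+o(1))N$ voters, as all the group sizes tend to infinity. No smaller proportion suffices.

\begin{example}
The hierarchies $(5,3)$ and $(3,5)$ have exponent $6$ and slope $45/16$. Since
\[
\beta(11)=\frac{693}{256}<\frac{45}{16}<\frac{3003}{1024}=\beta(13),
\]
we conclude that
\[
(13)\succ(5,3)\succ(3,5)\succ(11).
\]
At $p=0.7$, the four reliabilities are approximately $0.9376$, $0.9291$, $0.9289$, and $0.9218$.
\end{example}

\begin{example}
The six hierarchies of Example \ref{eg:105} have exponent $24$ and slope $1575/256\approx6.152$. We have $\beta(57)\approx6.050$ and $\beta(59)\approx6.155$. So each of them lies strictly between the direct juries of sizes $47$ and $59$, and neither size can be improved.
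\end{example}

\begin{cor}\label{cor:two}
Let $\bn=(n_1,n_2)$ and $\bbm=(m_1,m_2)$.
\begin{itemize}
\item[(i)] If $n_1$ is the largest of the four sizes, then $\bn\succeq\bbm$ if and only if $B(\bn)\ge B(\bbm)$.
\item[(ii)] If $n_1$ is the smallest of the four sizes, then $\bbm\succeq\bn$ if and only if $K(\bbm)\ge K(\bn)$.
\end{itemize}
\end{cor}

\begin{proof}
Necessity is \eqref{eq:necessary}. Sufficiency follows from Corollary \ref{cor:sort} if the lists are rearrangements of each other, and from parts (i) and (iii) of Theorem \ref{thm:compare} otherwise.
\end{proof}

It also follows that the best design for a given electorate and number of tiers can be chosen without knowing $p$.

\begin{cor}\label{cor:best}
Let $N=\pi_1\pi_2\cdots\pi_t$, where $\pi_1\le\cdots\le\pi_t$ are odd primes, and let $2\le r\le t$. Put
\[
\bn=\Bigl(\frac{N}{\pi_1\cdots\pi_{r-1}},\ \pi_{r-1},\ \dots,\ \pi_1\Bigr).
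\]
Then $\bn\succ\bbm$ for every other hierarchy $\bbm$ with $N$ voters and $r$ tiers, all of size greater than one.
\end{cor}

\begin{proof}
The hierarchy $\bn$ is top-heavy. The product of any $r-j$ entries of $\bbm$ is a divisor of $N$ with at least $r-j$ prime factors, counted with multiplicity. It is therefore at least $\pi_1\cdots\pi_{r-j}$. Hence
\[
\prod_{i\le j}m_i^\downarrow\le\frac{N}{\pi_1\cdots\pi_{r-j}}=\prod_{i\le j}n_i\qquad\text{for $1\le j\le r$}.
\]
Now use Theorem \ref{thm:compare}(ii), or Corollary \ref{cor:sort} if $\bbm$ is a rearrangement of $\bn$.
\end{proof}

\subsection{Tiers of equal size}\label{sec:equal}

By Lemma \ref{lem:flow}, the derivative of $\log c_k$ with respect to $\log(2k-1)$ is strictly increasing. So for $m^r$ voters in $r$ tiers, the hierarchy $(m,\dots,m)$ has strictly the smallest slope, and it is the least reliable when $p$ is close to $1/2$; compare \cite{BK22}. Among top-heavy hierarchies, this remains true at every competence.

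\begin{cor}\label{cor:equal}
If $\bn\ne(m,\dots,m)$ is a top-heavy hierarchy with $r$ tiers and $m^r$ voters, then $\bn\succ(m,\dots,m)$.
\end{cor}

\begin{proof}
The product of the $j$ largest entries of $\bn$ is at least $m^j$, so Theorem \ref{thm:compare}(ii) applies.
\end{proof}

The restriction to top-heavy hierarchies cannot be removed. A slightly bottom-heavy hierarchy can fail far more often than the one with equal tiers.

\begin{prop}\label{prop:equal}
Fix $p\in(\frac12,1)$. Let $u$ be odd and let $v=u+2$. Then, as $u\to\infty$,
\[
\log\frac{1-H_{(u^2,v^2)}(p)}{1-H_{(uv,uv)}(p)}=u\log u+O(u).
\]
\end{prop}

\begin{proof}
All implied constants may depend on $p$. Put $q=1-p$, $x=2p-1$, and $w=-\log(1-x^2)$. The failure probability of a group with quota $l$ is
\[
\varepsilon_l=h_{2l-1}(q)=\frac{1-F_l(w)}2=\frac{c_l}4\int_w^\infty e^{-lt}(1-e^{-t})^{-1/2}\,dt.
\]
Integration by parts and Stirling's formula $c_l=2\sqrt{l/\pi}\,(1+O(1/l))$ give
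\[
\varepsilon_l=\frac{e^{-lw}}{2x\sqrt{\pi l}}\,\bigl(1+O(1/l)\bigr).
\]
For $0<\varepsilon\le q$, the ratio of successive terms in the sum that defines $h_{2k-1}(\varepsilon)$ is at most $q/p$. So the sum is within a constant factor of its first term, and
\[
\log h_{2k-1}(\varepsilon)=k\log\bigl(4\varepsilon(1-\varepsilon)\bigr)-\tfrac12\log k+O(1).
\]
Take $\varepsilon=\varepsilon_l$ and put $\kappa=\log(2/(x\sqrt\pi))$. For $k\le l$, we obtain
\begin{equation}\label{eq:fail}
\log\bigl(1-H_{(2k-1,2l-1)}(p)\bigr)=-klw+k\kappa-\frac k2\log l-\frac12\log k+O(1).
\end{equation}

Now let $k=(u^2+1)/2$, $l=(v^2+1)/2$, and $j=(uv+1)/2$. Then
\begin{equation}\label{eq:kl}
j-k=u,\qquad l-j=v,\qquad kl-j^2=1.
\end{equation}
By \eqref{eq:fail}, the logarithm in the statement equals
\[
\frac j2\log j-\frac k2\log l+O(u)=\frac u2\log j-\frac k2\log\frac lj+O(u).
\]
Since $0<k\log(l/j)\le kv/j\le v$ and $\log j=2\log u+O(1)$, the result follows.
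\end{proof}

The hierarchy $(u^2,v^2)$ has a larger slope than $(uv,uv)$. By \eqref{eq:kl}, it also has a larger exponent. It is thus the more reliable of the two near both ends of $(\frac12,1)$, and for large $u$ the two reliability curves cross at least twice. In particular, the conditions \eqref{eq:necessary} are not sufficient in general, even when both are strict.

\subsection{Medians of medians}\label{sec:medians}

A hierarchy $\bn$ can also process real numbers, with each group reporting the median of its inputs. We denote the final output by $M_{\bn}$. For tiers of equal size, this is the remedian of Rousseeuw and Bassett \cite{RB90}. Each of our comparisons carries over to these estimators.

\begin{cor}
Let the inputs be independent, with a common continuous distribution function $G$, and let $G(\theta)=\frac12$. If $\bn\succeq\bbm$, then
\[
\mathbb P(a<M_{\bn}\le b)\ge\mathbb P(a<M_{\bbm}\le b)\qquad\text{whenever $a\le\theta\le b$}.
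\]
In particular, the top-heavy order of a given list of group sizes maximizes all of these probabilities at once.
\end{cor}

\begin{proof}
A median is at most $t$ exactly when a majority of its inputs are at most $t$. Hence $\mathbb P(M_{\bn}\le t)=H_{\bn}(G(t))$. Since $H_{\bn}(1-p)=1-H_{\bn}(p)$, we get
\[
\mathbb P(a<M_{\bn}\le b)=H_{\bn}(G(b))+H_{\bn}(1-G(a))-1.
\]
Both arguments lie in $[\frac12,1]$. The last assertion follows from Corollary \ref{cor:sort}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}

The ratio of any two growth fields of the majority functions is monotone. This one fact proves the Boland--Proschan--Tong conjecture, gives the best and the worst order for any list of group sizes, and yields the comparison criteria of Theorem \ref{thm:compare}. Those criteria are exact when one of the two systems is a direct jury, and in the two-tier cases of Corollary \ref{cor:two}. We do not have a description of the relation $\succeq$ for all pairs of hierarchies. Proposition \ref{prop:equal} shows that it must involve more than the slope and the exponent.

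We close with a possible refinement of Corollary \ref{cor:direct}. For a hierarchy $\bn$ and $p\in(\frac12,1)$, define the \term{effective quota} to be the unique real number $k\ge1$ with $f_k(2p-1)=2H_{\bn}(p)-1$. By Theorem \ref{thm:major}, it lies between $K(\bn)$ and the solution of $c_k=B(\bn)$. These two bounds are its limits at $p=1$ and at $p=\frac12$, respectively.

\begin{conj}
If a hierarchy has at least two tiers of size greater than one, then its effective quota is a strictly decreasing function of $p$ on $(\frac12,1)$.
\end{conj}

\end{document}
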